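\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title[Fibered Dehn twists and vanishing symplectic homology]{Fibered Dehn twists and Liouville domains with vanishing symplectic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

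\begin{abstract}
For a Liouville domain with periodic Reeb flow, we show that symplectic homology vanishes if and only if the rank of Floer homology is independent of the slope. If the Reeb circle action is free, vanishing forces the domain to be a Poincar\'e complex. Both results obstruct the fibered Dehn twist from having finite order. We also find subcritical domains on which the twist is smoothly trivial but has infinite symplectic order.
\end{abstract}
\maketitle

\section{Introduction}

This paper asks when a fibered Dehn twist can have finite order. A Liouville domain $(W,\lambda)$ has a Floer homology group $HF(a)$ for every admissible slope $a\in\R$, and the direct limit of these groups is the symplectic homology $SH(W)$. If the Reeb flow on the boundary is $1$-periodic, it defines the fibered Dehn twist $\tau\in\Symp_c(W,d\lambda)$. Uljarevi\'c \cite[Theorem~1.1]{U} proved that
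\begin{equation}\label{eq:U}
HF(a)\cong HF(a+\ell)\quad\text{for all admissible }a
\end{equation}
whenever $\tau$ has order $\ell$ in $\pi_0\Symp_c(W,d\lambda)$. Our first result determines exactly when such a periodicity occurs, and shows that $HF(a)$ is then independent of $a$ altogether.

\begin{theorem}\label{thm:constant}
Let $(W,\lambda)$ be a Liouville domain with $1$-periodic Reeb flow on the boundary, and let $p$ be a prime. With coefficients in $\Z_p$, the following are equivalent.
\begin{enumerate}[(i)]
\item $SH(W)=0$.
\item $\dim HF(a)$ is a bounded function of $a$.
\item $\dim HF(a)=\dim H_\ast(W)$ for every admissible $a\in\R$.
\end{enumerate}
If $\tau$ has finite order, these conditions hold for every $p$.
\end{theorem}

Since (iii) implies \eqref{eq:U} and \eqref{eq:U} implies (ii), the periodicity \eqref{eq:U} is a fourth equivalent condition. A single slope at which (iii) fails shows that $\tau$ has infinite order. No assumption is made on the first Chern class, on indices of Reeb orbits, or on the isotropy of the circle action. For free actions there is a much stronger, purely topological, conclusion.

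\begin{definition}
Let $\K$ be $\Z$ or a field. A finite connected complex $W$ is a \textbf{Poincar\'e complex} of dimension $d$ over $\K$ if the cap product with some class in $H_d(W;\K)$ is an isomorphism $H^k(W;\cL)\to H_{d-k}(W;\cL)$ for all $k$ and all local systems $\cL$ of $\K$-modules.
\end{definition}

\begin{theorem}\label{thm:PD}
Let $(W,\lambda)$ be as in Theorem~\ref{thm:constant}, and let $\K$ be $\Z$ or a field. Assume that the Reeb circle action is free and that $SH(W;\K)=0$. Then:
\begin{enumerate}[(i)]
\item there are isomorphisms of $H^\ast(W;\K)$-modules $HF(a)\to HF(a+1)$ that commute with the continuation maps;
\item $W$ is a Poincar\'e complex of even dimension over $\K$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:infinite}
Let $(W,\lambda)$ be as in Theorem~\ref{thm:constant}, with free Reeb circle action. If $W$ is not a Poincar\'e complex of even dimension over $\Z$, then $\tau$ has infinite order. In particular, this is so if the Betti numbers of $W$ over some field are not symmetric.
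\end{corollary}

From non-symmetric homology, \cite[Corollary~1.4]{U} deduces that $\tau$ is non-trivial, assuming $c_1(W)=0$. Freeness cannot be dropped from Theorem~\ref{thm:PD}(ii) (Example~\ref{ex:lens}). Every smooth projective variety has the homotopy type of a domain on which $\tau$ is trivial (Example~\ref{ex:dual}).

These results suggest the clean statement that $\tau$ has finite order if and only if $SH(W)=0$. It is false.

\begin{theorem}\label{thm:example}
For every $n\geqslant3$ there is a $2n$-dimensional Liouville domain $W$ with free Reeb circle action on the boundary such that:
\begin{enumerate}[(i)]
\item $W$ is deformation equivalent to a subcritical Weinstein domain with one $0$-handle and one $2$-handle, so that $SH(W;\Z)=0$;
\item $\tau$ is smoothly isotopic to the identity relative to the boundary;
\item $\tau$ has infinite order in $\pi_0\Symp_c(W,d\lambda)$.
\end{enumerate}
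\end{theorem}

Bowden and Crowley \cite[Conjecture~2.6]{BC} suggested that every compactly supported symplectomorphism of a flexible Weinstein domain is ``isotopic/homotopic'' to the identity. Theorem~\ref{thm:example} disproves this for symplectic isotopy, which is the reading used in \cite{KO}. It does not affect the smooth reading.

That finite order implies $SH(W;\Z_2)=0$ is due to Cant, Hedicke and Kilgore \cite{CHK}, building on \cite{U,Ri2}. Other criteria for non-triviality or infinite order are given in \cite{CDK,Z}. The result closest to Theorem~\ref{thm:constant} is that of Kwon and Oba \cite[Theorem~B]{KO}. For topologically simple, dynamically convex domains with $SH(W)=0$, they obtain (iii) at the slopes $2k+\varepsilon$, $k\geqslant0$, and at the slopes $k+\varepsilon$ when the action is free. They also suggest that dynamical convexity should be unnecessary. The idea of combining a recurrence with the Smith inequality comes from the work of \c{C}ineli, Ginzburg and G\"urel on Reeb pseudo-rotations \cite{CGG}. Invertibility of the principal orbit in Rabinowitz Floer homology was proved by Uebele \cite{Ue} under index assumptions, and by Gathercole and Simeonov \cite{GS} for monotone compactifications. We prove and use a version for bounded action windows, which needs neither assumption. Earlier restrictions in the direction of Theorem~\ref{thm:PD} concern subcritical polarizations \cite{BiC,GSZ} and dimension four \cite{Ch}. The proof of Theorem~\ref{thm:example} uses families of spheres of minimal area, in the tradition of \cite{Gr,Se1}.

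Section~\ref{sec:HF} assembles the groups $HF(a)$ into a ring and constructs invertible elements in it. Section~\ref{sec:app} proves Theorems~\ref{thm:constant} and~\ref{thm:PD} and gives examples. Section~\ref{sec:sub} proves Theorem~\ref{thm:example} and is independent of the other two.

\subsection{Notation and conventions}
The domain $W$ is connected, has dimension $2n$, and has connected boundary $M$ with contact form $\beta=\lambda|_M$. The completion $\widehat W$ contains $M\times(0,\infty)$, where $\lambda=r\beta$, and we put $r=0$ on the rest of $\widehat W$. The Reeb flow $\sigma_t$ satisfies $\sigma_1=\id$, and we let it act on $M\times(0,\infty)$. The twist $\tau$ is $\sigma_{v(r)}$, where $v=0$ outside a collar of $M$ and $v=-1$ near $M$.

Let $\cS$ be the set of $c\in\R$ such that $\sigma_c$ has a fixed point. A slope is \textbf{admissible} if it is not in $\cS$. We fix a positive integer $N$ with $\cS\subset\frac1N\Z$, and take $N=1$ if the action is free.

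Hamiltonian vector fields are defined by $dH=d\lambda(\cdot,X_H)$, so that $r$ generates $\sigma$. The differential decreases the action $\int\gamma^\ast\lambda-\int H\,dt$. Reversing loops identifies our group $HF(a)$ with the group $HF(\id,a)$ of \cite{U}. Floer groups include all free homotopy classes and are graded by parity. The coefficient ring $\K$ is $\Z$ or a field, signs are defined by orientation lines as in \cite{Ab}, and $\Z_p=\Z/p\Z$.

\section{Floer homology for a periodic Reeb flow}\label{sec:HF}

\subsection{Standard properties}
Put
\[V_j:=HF\Big(\frac{j+1/2}{N}\Big),\qquad V:=\bigoplus_{j\in\Z}V_j.\]
Continuation across an interval of admissible slopes is an isomorphism, so every $HF(a)$ is one of the $V_j$. We use the following known facts. For (F1) and (F2) see \cite{Vi,Ri1,Ab,CO}.

\begin{enumerate}[(F1)]
\item Each $V_j$ is finitely generated, and $SH(W)=\varinjlim V_j$. Over a field, $\dim HF(-a)=\dim HF(a)$, that is, $\dim V_{-j-1}=\dim V_j$.

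\item The pair-of-pants products $V_j\otimes V_k\to V_{j+k}$ make $V$ a unital, associative, graded commutative ring. Let $T\in V_1$ be the image of the unit under continuation. Then all continuation maps are multiplications by powers of $T$. We have
\[V_0=H^\ast(W),\qquad V_{-1}=H^\ast(W,M).\]
The products of these two groups with $V_0$ are cup products, and $T:V_{-1}\to V_0$ is the natural map.

The same holds with a local system $\cL$ on $W$, where an orbit $\gamma$ carries the stalk at $\gamma(0)$. One gets a unital $V$-module $V(\cL)$ in which $V_{-1}\otimes V_0(\cL)\to V_{-1}(\cL)$ is the cup product $H^\ast(W,M)\otimes H^\ast(W;\cL)\to H^\ast(W,M;\cL)$.

\item (Smith inequality \cite{Se2,SZ}.) If $\K=\Z_p$, $a>0$, and $pa$ is admissible, then $\dim HF(a)\leqslant\dim HF(pa)$.

\item (\cite{Vi,BO,KvK}.) There is a natural map $\iota$ from filtered Floer homology to its $S^1$-equivariant version, and it commutes with connecting homomorphisms. On $V_0$ it is the injection $H^\ast(W)\to H^\ast(W)\otimes H_\ast(BS^1)$. Suppose the orbits in an action window form a single Morse--Bott manifold $C$. Then in that window $\iota$ is, up to a shift of degree, the natural map $H_\ast(C;\mathcal O)\to H_\ast^{S^1}(C;\mathcal O)$ for a local system $\mathcal O$ of rank one.
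\end{enumerate}

By (F2), $SH(W)=0$ if and only if $T$ is nilpotent. Since $H^0(W,M)=0$, the group $TV_{-1}\subset V_0$ consists of nilpotent elements. Hence
\begin{equation}\label{eq:unit}
SH(W)\neq0\quad\Longrightarrow\quad 1\notin\operatorname{im}\big(V_{-1}\to SH(W)\big).
\end{equation}

\subsection{Action filtration}
We use the V-shaped Hamiltonians of \cite{CFO,CO}. Let $K>0$ be admissible and let $\eta>0$ be small compared with $1/(KN)$. A \textbf{profile} is a smooth Hamiltonian $H=h(r)$ such that:
\begin{itemize}
\item $h(r)=K|r-1|$ outside $[0,\eta]\cup[1-\eta,1+\eta]$;
\item $h$ is constant near $0$ and concave on $[0,\eta]$;
\item $h''>0$ on $(1-\eta,1+\eta)$.
\end{itemize}
An orbit at level $r$ has action $rh'(r)-h(r)$. So the orbits in $\{r\leqslant\eta\}$ have action close to $-K$. The remaining orbits form one compact family for each $c\in\cS\cap(-K,K)$. This family lies at the level near $1$ where $h'=c$, and its action is close to $c$.

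Perturb $H$ slightly to make it nondegenerate. Let $F_j(H)$ be the subcomplex generated by the orbits of action less than $(j+\frac12)/N$.

\begin{lemma}\label{lem:filt}
If $|j|+1<KN$, continuation identifies $V_j$ with the homology of $F_j(H)$.
\end{lemma}
\begin{proof}
Flatten the convex part of $H$ to get a Hamiltonian $H'\leqslant H$ that has slope $(j+\frac12)/N$ at infinity and whose orbits are exactly the generators of $F_j(H)$. Take a monotone homotopy from $H'$ to $H$ that is constant near these orbits. Its continuation map $CF(H')\to F_j(H)$ does not increase the action, and the only solutions that preserve the action are the constant ones. So this map is triangular with ones on the diagonal.
\end{proof}

For $m\geqslant1$ and $K$ large, define
\[V_j^{(m)}:=H_\ast\big(F_j(H)/F_{j-m}(H)\big),\qquad V^{(m)}:=\bigoplus_{j\in\Z}V_j^{(m)}.\]
By Lemma~\ref{lem:filt} and the five lemma, continuation identifies these groups for different profiles.

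Let $S$ be a pair of pants. Choose $\theta_1,\theta_2:S\to\R/\Z$ such that $(\theta_1,\theta_2)$ equals $(t,0)$ and $(0,t)$ on the two inputs and $(t,t)$ on the output. Given profiles $H_1$ and $H_2$ with $H_1+H_2$ of admissible slope, define the product using a small perturbation of the Hamiltonian term
\[H_1\,d\theta_1+H_2\,d\theta_2.\]
This term has zero curvature. Hence the energy of a solution is the sum of the input actions minus the output action, up to an error that tends to zero with the perturbation. The product therefore maps $F_j(H_1)\otimes F_k(H_2)$ to $F_{j+k}(H_1+H_2)$. The usual homotopies respect the filtration for the same reason (see \cite[Section~10]{CO}). Thus each $V^{(m)}$ is a unital, associative, graded commutative ring, and the projections
\[V\to V^{(m+1)}\to V^{(m)}\]
are ring homomorphisms. We write $\bar z$ for the image of $z$ in $V^{(1)}$, and call $z$ a \textbf{lift} of $\bar z$.

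There are exact triangles
\begin{gather}
V_{j-m}\xrightarrow{\ T^m\ }V_j\longrightarrow V_j^{(m)}\xrightarrow{\ \delta_m\ }V_{j-m},\label{eq:A}\\
V^{(1)}_{j-m}\longrightarrow V_j^{(m+1)}\longrightarrow V_j^{(m)}\xrightarrow{\ \partial_m\ }V^{(1)}_{j-m}.\label{eq:B}
\end{gather}
Both connecting maps are given by applying the differential to a representative. It follows that, for $y,z\in V^{(m)}$ with $y$ even,
\begin{equation}\label{eq:Leibniz}
\delta_1\bar z=T^{m-1}\delta_mz,\qquad \partial_m(yz)=(\partial_my)\,\bar z+\bar y\,\partial_mz.
\end{equation}

\subsection{The principal class}
The next lemma is a local form of the naturality isomorphisms of \cite{U,Ri2,Ue}. It uses the circle action only near $M$.

\begin{lemma}\label{lem:x}
There is an even element $x\in V_N^{(1)}$ that is invertible in $V^{(1)}$. It is represented by the fundamental class of the Morse--Bott manifold $M$ of orbits of period $1$.
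\end{lemma}
\begin{proof}
Let $H_0$ be a profile with $h_0'(1)=0$, and put
\[H_\pm:=H_0\pm\chi(r)(r-1).\]
Here $\chi$ is a cut-off function that is supported in $|r-1|<\eta/2$ and equals $1$ near $r=1$. For large $K$ we can arrange that $H_\pm$ are profiles and that $2K$ is admissible. Note that $H_++H_-=2H_0$.

Choose $U=M\times(1-\eta',1+\eta')$ so thin that $\chi=1$ on $\overline U$, and that all $1$-periodic orbits of $H_0$, $H_\pm$ and $2H_0$ in $\overline U$ lie in $\{r=1\}$. After perturbation, these orbits generate the complexes that compute $V_0^{(1)}$, $V_{\pm N}^{(1)}$ and $V_0^{(1)}$, respectively. Before perturbation their actions are $-h_0(1)$, $\pm1-h_0(1)$ and $-2h_0(1)$. Consider the differentials of these complexes and the two products
\[V_N^{(1)}\otimes V_{-N}^{(1)}\to V_0^{(1)},\qquad V_0^{(1)}\otimes V_0^{(1)}\to V_0^{(1)},\]
defined with the pairs $(H_+,H_-)$ and $(H_0,H_0)$. The curves that they count have energy tending to zero with the perturbation.

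\emph{Step 1. For small perturbations, all these curves lie in $U$.}
Otherwise there is a sequence of curves meeting $\partial U$, with perturbations tending to zero. The curves stay in a compact set by the maximum principle, and there is no bubbling by exactness. Translate along a cylindrical end if necessary. A subsequence then converges in $C^\infty_{\rm loc}$ to a zero-energy solution of an unperturbed equation, on $S$ or on a cylinder, that passes through $\partial U$. The function $r$ is constant on such a solution. Its restriction to a circle in an end is therefore a $1$-periodic orbit, contained in $\partial U$, of one of the four Hamiltonians. This contradicts the choice of $U$.

\emph{Step 2. Comparison of the products.}
On $U$ we have
\[H_+\,d\theta_1+H_-\,d\theta_2=H_0\,(d\theta_1+d\theta_2)+(r-1)\,d(\theta_1-\theta_2).\]
The function $r-1$ generates the circle action $\sigma$, which preserves $H_0$. Hence the substitution $u\mapsto\sigma_{\theta_2-\theta_1}\circ u$ turns the equation for $(H_+,H_-)$ in $U$ into the equation for $(H_0,H_0)$, with transported almost complex structures and perturbations. Extend the transported data outside $U$ arbitrarily, keeping the perturbations small. By Step~1 the extension does not affect the counts.

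The substitution is $\sigma_{\mp t}$ on the two inputs and the identity on the output. It identifies linearized operators, so it respects parity and orientation lines. We obtain even isomorphisms $g_\pm:V_0^{(1)}\to V^{(1)}_{\pm N}$ with
\[g_+(y)\,g_-(z)=yz.\]
Thus $x:=g_+(1)$ has the inverse $g_-(1)$. Finally, $g_+$ preserves Morse--Bott degrees, and the unit of $V_0^{(1)}=H^\ast(M)$ is Poincar\'e dual to the fundamental class.
\end{proof}

\subsection{Lifting the principal class}
Taking even parts, we may assume that all lifts of even elements are even.

\begin{lemma}\label{lem:invertible}
Let $\ell\geqslant1$, and let $z\in V^{(m)}_{\ell N}$ be a lift of $x^\ell$. Then $z$ is invertible in $V^{(m)}$. If moreover $T^{m-1}=0$, then $V_{\ell N}$ contains an even element that is invertible in $V$.
\end{lemma}
\begin{proof}
For $i<m$, the image of $z$ in $V^{(i)}$ lifts to $V^{(i+1)}$, so $\partial_i$ annihilates it. By \eqref{eq:Leibniz}, multiplication by $z$ maps the triangle \eqref{eq:B} with index $i$ to itself, shifting $j$ by $\ell N$. This multiplication is bijective on $V^{(1)}$ by Lemma~\ref{lem:x}. By induction and the five lemma it is bijective on $V^{(m)}$. Hence $z$ is invertible, and $z^{-1}$ is a lift of $x^{-\ell}$.

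If $T^{m-1}=0$, then \eqref{eq:Leibniz} gives $\delta_1(x^{\pm\ell})=0$. By \eqref{eq:A}, the classes $x^{\pm\ell}$ have lifts $z_\pm\in V_{\pm\ell N}$, and $z_+z_-\in1+TV_{-1}$. Since $T$ is nilpotent, $z_+z_-$ is invertible. Therefore $z_+$ is invertible.
\end{proof}

In positive characteristic, lifts of suitable powers of $x$ always exist.

\begin{lemma}\label{lem:Frob}
If $\K=\Z_p$, then $x^{p^{m-1}}$ lifts to $V^{(m)}$ for every $m\geqslant1$.
\end{lemma}
\begin{proof}
The case $m=1$ is trivial. Let $z\in V^{(m)}$ be a lift of $x^{p^{m-1}}$. By \eqref{eq:Leibniz} and graded commutativity, $\partial_m(z^p)=p\,\bar z^{\,p-1}\partial_mz=0$. By \eqref{eq:B}, $z^p$ lifts to $V^{(m+1)}$.
\end{proof}

For a free action, $x$ itself lifts. The lift is a version of the Borman--Sheridan class; compare \cite{GP,DL}.

\begin{lemma}\label{lem:free}
If the Reeb circle action is free, then $x$ lifts to $V_1$.
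\end{lemma}
\begin{proof}
Here $N=1$, and we must show that $\delta_1x\in V_0$ vanishes. Loop rotation acts on the manifold $M$ of orbits of period $1$ as the Reeb flow, hence freely. By (F4) and Lemma~\ref{lem:x}, $\iota(x)$ lies in
\[H^{S^1}_{2n-1}(M;\mathcal O)=H_{2n-1}(M/S^1;\mathcal O).\]
This group is zero because $\dim M/S^1=2n-2$. Since $\iota$ commutes with connecting homomorphisms, $\iota(\delta_1x)=0$. But $\iota$ is injective on $V_0$.
\end{proof}

\section{Applications to fibered Dehn twists}\label{sec:app}

\subsection{Proofs of the main results}
We first recall the argument of \cite{CHK}, because we need it for all coefficients.

\begin{proposition}\label{prop:CHK}
If $\tau$ has finite order, then $SH(W;\K)=0$ for $\K=\Z$ and for every field $\K$.
\end{proposition}
\begin{proof}
Let $\tau$ have order $\ell$. By \cite[Section~3.1]{U}, there is a Hamiltonian loop on $\widehat W$ that equals $\sigma_{\ell t}$ near infinity. Composition with this loop gives isomorphisms $V_j\to V_{j+\ell N}$ that commute with continuation maps. They identify linearized operators, hence orientation lines, so they are defined for all coefficients.

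Let $\K$ be a field. Then $\dim V_j$ is bounded, so $SH(W)$ is finite dimensional, and $V_j\to SH(W)$ is onto for large $j$. By periodicity of the directed system, it is onto for every $j$, in particular for $j=-1$. Now \eqref{eq:unit} gives $SH(W)=0$.

Vanishing over $\Q$ shows that $SH(W;\Z)$ is torsion. Vanishing over every $\Z_p$ shows that it is torsion free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
The last assertion follows from Proposition~\ref{prop:CHK}, and (iii) clearly implies (ii).

\emph{(i) implies (iii).} Choose $m$ with $T^{m-1}=0$ and put $\ell=p^{m-1}$. By Lemmas~\ref{lem:Frob} and~\ref{lem:invertible}, $V_{\ell N}$ contains an invertible element. Hence $f(a):=\dim HF(a)$ is $\ell$-periodic.

Let $a$ and $b$ be admissible. By periodicity we may assume $a>0$. Choose an open interval $I\ni a$ of positive admissible slopes, so that $f$ is constant on $I$. For large $k$, the interval $p^kI$ is longer than $\ell$. So there is $a'\in I$ with $p^ka'\in b+\ell\Z$. Since $p^ka'$ is admissible, so are $pa',\dots,p^{k-1}a'$. By (F3),
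\[f(a)=f(a')\leqslant f(pa')\leqslant\dots\leqslant f(p^ka')=f(b).\]
Exchanging $a$ and $b$ shows that $f$ is constant. Its value is $\dim V_0=\dim H_\ast(W)$.

\emph{(ii) implies (i).} Put $C:=\limsup_{j\to\infty}\dim V_j$ and $D:=\dim SH(W)$, so that $D\leqslant C<\infty$. Assume $D>0$. Using \eqref{eq:unit}, choose $j_0\geqslant0$ such that for all $j\geqslant j_0$:
\begin{itemize}
\item $\dim V_j\leqslant C$;
\item $V_j\to SH(W)$ is onto;
\item $V_{-1}\to V_j$ has rank less than $D$.
\end{itemize}
The triangle \eqref{eq:A} gives
\begin{equation}\label{eq:dim}
\dim V_j^{(m)}=\dim V_j+\dim V_{j-m}-2\operatorname{rank}\big(T^m:V_{j-m}\to V_j\big).
\end{equation}
Choose $j_1\geqslant j_0$ with $\dim V_{j_1}=C$, and put $m=2j_1+1$. By (F1), $V_{j_1-m}=V_{-j_1-1}$ also has dimension $C$. The map $V_{-j_1-1}\to V_{j_1}$ factors through $V_{-1}$. So \eqref{eq:dim} yields
\[\dim V^{(m)}_{j_1}>2C-2D.\]
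For $j\geqslant j_0+m$, the rank in \eqref{eq:dim} is at least $D$, and so
\[\dim V_j^{(m)}\leqslant2C-2D.\]
But $\dim V_j^{(m)}$ is periodic in $j$, by Lemmas~\ref{lem:Frob} and~\ref{lem:invertible}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PD}]
By Lemma~\ref{lem:free}, $x$ lifts to every $V^{(m)}$. Since $T$ is nilpotent, Lemma~\ref{lem:invertible} provides an even invertible element $z\in V_1$. Multiplication by $z$ commutes with multiplication by $V_0$ and by $T$. This proves (i).

Put $y:=z^{-1}\in V_{-1}=H^\ast(W,M)$. This even class is a basis of $H^\ast(W,M)$ as an $H^\ast(W)$-module. It need not be homogeneous, so we modify it. The quotient
\[Q:=H^\ast(W,M)\big/H^{>0}(W)\cdot H^\ast(W,M)\]
is $\Z$-graded, is isomorphic to $\K$, and is generated by $y$. Since $\K$ is an indecomposable $\K$-module, $Q$ is concentrated in a single degree $e$. This degree is even because $y$ is even.

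The component $y_e$ of degree $e$ has the same image in $Q$ as $y$. Hence $y_e=y(1+\alpha)$ for some $\alpha\in H^{>0}(W)$. As $\alpha$ is nilpotent, $y_e$ is invertible in $V$. It therefore acts bijectively on the module $V(\cL)$, for every local system $\cL$. By (F2) and Lefschetz duality, we get isomorphisms
\[H^k(W;\cL)\xrightarrow{\ y_e\cup\ }H^{k+e}(W,M;\cL)\xrightarrow{\ \cap[W,M]\ }H_{2n-e-k}(W;\cL).\]
Their composition is the cap product with $y_e\cap[W,M]\in H_{2n-e}(W)$. This proves (ii), with $d=2n-e$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:infinite}]
Combine Proposition~\ref{prop:CHK} with Theorem~\ref{thm:PD}.
\end{proof}

\subsection{Examples}

\begin{example}
Let $W$ be a subcritical or flexible Weinstein domain that is not a Poincar\'e complex of even dimension. For instance, $W$ may be homotopy equivalent to a wedge of two or more spheres of positive dimension. Then $SH(W)=0$ \cite{Ci,BEE}. Up to scale, any contact form for the contact structure on $M$ is induced by a deformation of $W$. By Theorem~\ref{thm:PD}, none of these forms generates a free circle action.
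\end{example}

\begin{example}\label{ex:dual}
Let $B$ be a connected smooth projective variety, and let $k>\max(1,\dim_\C B)$. Take the Segre embedding of $B\times\CP^k$, a standard example of a manifold with small dual \cite{BJ}. A pencil of hyperplanes gives, for each point of $B$, two linear forms on $\C^{k+1}$. Linearly dependent pairs of forms have codimension $k$. So for a generic pencil the two forms are independent at every point of $B$.

Every member of such a pencil is a $\CP^{k-1}$-bundle over $B$, hence smooth. The complement of the base locus in a member is a $\C^{k-1}$-bundle over $B$. It defines a Liouville domain $W\simeq B$ with free Reeb circle action. The fibered Dehn twist is isotopic to the product of the Dehn twists along the vanishing cycles of the pencil (see \cite{Go} and \cite[Section~2.5]{To}). There are no vanishing cycles, so $\tau$ is trivial.
\end{example}

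\begin{example}\label{ex:lens}
Attach Weinstein handles to the $4$-ball along a Legendrian Hopf link whose components have each been stabilized once. For a suitable choice of signs, the boundary is the link of the quotient singularity $\frac18(1,3)$ with its standard contact structure \cite{Ho}. This link has a periodic Reeb flow, which is not free. Both attaching circles are stabilized, so $SH(W)=0$ by \cite{BEE}. However, $W\simeq S^2\vee S^2$ is not a Poincar\'e complex.
\end{example}

\section{A subcritical domain and further questions}\label{sec:sub}

\subsection{The domain}
Let $n\geqslant3$, and put
\[X:=\CP^1\times\CP^{n-1},\qquad\Sigma:=\{([z],[w])\in X\;|\;z_0w_0+z_1w_1=0\}.\]
Let $J_0$ be the standard complex structure. Let $\omega$ be the sum of the Fubini--Study forms, normalized so that lines in both factors have area $1$. Then $\Sigma$ is a smooth connected hypersurface, Poincar\'e dual to $[\omega]$. On $X\setminus\Sigma$, a multiple of the exhausting function
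\[\varphi:=-\log\frac{|z_0w_0+z_1w_1|^2}{|z|^2|w|^2}\]
is a K\"ahler potential for $\omega$. This subcritical polarization is taken from \cite{Bi,BiC}. For $n=3$ and other K\"ahler classes, it also appears in \cite{Du}.

Let $W$ be the complement of a small open standard symplectic disc bundle around $\Sigma$. We use the usual description of such a complement \cite{Bi,Gi}. It is a Liouville domain, deformation equivalent to a large sublevel set of $\varphi$. Its boundary is the normal circle bundle of $\Sigma$, with a Boothby--Wang form. After scaling the form, the Reeb flow $\sigma$ near $M$ is the restriction of the symplectic circle action that rotates the discs. We denote this action by $\sigma$ as well.

\begin{proof}[Proof of Theorem~\ref{thm:example}(i) and (ii)]
Put $z^\ast:=(\bar z_0,\bar z_1,0,\dots,0)\in\C^n$. For fixed $[z]$, the only critical point of $\varphi([z],\cdot)$ is the nondegenerate minimum $[z^\ast]$, where $\varphi=0$. So the critical set of $\varphi$ is a Morse--Bott $2$-sphere of minima. A small perturbation of $\varphi$ has exactly two critical points, of indices $0$ and $2<n$. Together with \cite{Ci}, this proves (i).

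Let $\Pi_z$ be the orthogonal projection of $\C^n$ onto $\C z^\ast$. The formula
\[\rho_t([z],[w]):=\big([z],[w+(e^{2\pi it}-1)\Pi_zw]\big)\]
defines a smooth circle action on $X$. It fixes $\Sigma$ pointwise and rotates the normal bundle of $\Sigma$ once. By uniqueness of tubular neighbourhoods, $\rho$ or its inverse is conjugate to an action $\rho'$ that agrees with $\sigma$ on the disc bundle and on a collar of $M$ in $W$. Take $\tau=\sigma_v$ supported in this collar. The function $v$ on $W$ is $\rho'$-invariant, so
\[q\mapsto\rho'_{(1-s)v(q)-s}(q),\qquad s\in[0,1],\]
is a family of diffeomorphisms of $W$. They are the identity near $M$, and they join $\tau$ to $\rho'_{-1}=\id$.
\end{proof}

\subsection{A family of holomorphic spheres}
The idea for (iii) is as follows. A symplectic isotopy from the identity to $\tau^\ell$ produces a ruled $4$-manifold with a section of square $\pm\ell$. A cohomological argument shows that this square is zero.

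\begin{proof}[Proof of Theorem~\ref{thm:example}(iii)]
Let $\ell$ be an integer, and suppose that $g_t\in\Symp_c(W,d\lambda)$ is an isotopy from $\id$ to $\tau^\ell$, constant near $t=0$ and $t=1$. We show that $\ell=0$.

\emph{Step 1. A fibration.}
The maps $g_t^{-1}\circ\sigma_{t\ell v}$ form a loop of symplectomorphisms of $W$ that equals $\sigma_{-\ell t}$ near $M$. Extend it to $X$ by $\sigma_{-\ell t}$. Clutching along this loop gives a symplectic fibration $\pi:P\to S^2$ with fibre $X$. It contains the trivial subbundle $S^2\times\Sigma$.

Fix $q=([z],[w])\in\Sigma$ with $(w_0,w_1)\neq0$. Let $\nu$ be the restriction to $S^2\times\{q\}$ of the normal bundle of $S^2\times\Sigma$. By construction, $\deg\nu=\pm\ell$.

\emph{Step 2. A class of square zero.}
Let $\xi_0\in H^2(X;\Q)$ be the pullback of the generator of $H^2(\CP^1)$. By excision, $H^k(P,X)\cong H^{k-2}(X)$, compatibly with restriction to $S^2\times\Sigma$. Since $H^1(X)=0$, the class $\xi_0$ extends to $\xi\in H^2(P;\Q)$. Adding a class from the base, we arrange that $\xi$ vanishes on $S^2\times\{q\}$. Then $\xi|_{S^2\times\Sigma}$ is pulled back from $\Sigma$, so its square is zero.

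Since $\xi_0^2=0$, the class $\xi^2$ is the image of some $\gamma\in H^2(X)\cong H^4(P,X)$. The map $H^4(S^2\times\Sigma,\Sigma)\to H^4(S^2\times\Sigma)$ is injective, so $\gamma|_\Sigma=0$. As $n\geqslant3$, the restriction $H^2(X)\to H^2(\Sigma)$ is injective by the Lefschetz hyperplane theorem. Therefore $\gamma=0$, and
\begin{equation}\label{eq:square}
\xi^2=0.
\end{equation}

\emph{Step 3. A moduli space.}
Choose compatible almost complex structures $J_b$ on the fibres $\pi^{-1}(b)$ that preserve $T\Sigma$ and restrict to $J_0$ on it. Arrange that $J_b=J_0$ for $b$ in a small closed disc $\Delta\subset S^2$ over which $P$ is trivialized.

Put $A:=[\CP^1\times\mathrm{pt}]$. Let $\cM$ be the space of pairs $(b,u)$, where $u:\CP^1\to\pi^{-1}(b)$ is $J_b$-holomorphic, represents $A$, and satisfies $u(\infty)=(b,q)$. We divide by the reparametrizations that fix $\infty$.

The class $[\omega]$ is integral and $\omega(A)=1$. Hence all these curves are simple, and $\cM$ is compact by Gromov compactness. The only $J_0$-holomorphic sphere in class $A$ through $q$ is $\CP^1\times\{[w]\}$, which is not contained in $\Sigma$. Since $J_b=J_0$ on $T\Sigma$, no curve in $\cM$ is contained in $\Sigma$. Because $A\cdot\Sigma=1$, positivity of intersections shows that every $u$ is transverse to $\Sigma$ at $\infty$.

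Over $\Delta$, the unique curve has trivial normal bundle, so it is regular, also with the point constraint. Every other curve has injective points outside $(S^2\times\Sigma)\cup\pi^{-1}(\Delta)$. So a generic perturbation of $J$ outside this set achieves transversality \cite[Chapter~3]{MS}. Then $\cM$ is a closed oriented manifold of dimension
\[(2n+2c_1(A))-2n-4+2=2.\]
The projection $f:\cM\to S^2$ has degree $\pm1$, since an interior point of $\Delta$ is a regular value with exactly one preimage.

\emph{Step 4. The self-intersection number.}
Let $Z\to\cM$ be the universal curve. It is a $\CP^1$-bundle with a section $s$ given by $\infty$, and it has an evaluation map $\operatorname{ev}:Z\to P$. By transversality to $\Sigma$, the derivative $du(\infty)$ identifies the normal bundle of $s$ with $f^\ast\nu$. Hence
\[s\cdot s=\deg f\cdot\deg\nu=\pm\ell.\]

Let $Z_i$ be a component of $Z$, with section $s_i$ and fibre $F_i$. The class $\operatorname{ev}^\ast\xi$ has degree $1$ on $F_i$. It has degree $0$ on $s_i$, because $\operatorname{ev}(s_i)\subset S^2\times\{q\}$. The classes $s_i$ and $F_i$ span $H_2(Z_i;\Q)$, so $\operatorname{ev}^\ast\xi$ is Poincar\'e dual to $s_i-(s_i\cdot s_i)F_i$. The square of this class is $-s_i\cdot s_i$. Summing over $i$ and using \eqref{eq:square}, we get
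\[0=\int_Z\operatorname{ev}^\ast\xi^2=-\,s\cdot s=\mp\ell.\qedhere\]
\end{proof}

\subsection{Questions}
We have not found a necessary and sufficient condition for $\tau$ to have finite order. Theorems~\ref{thm:constant} and~\ref{thm:example} show that the ranks of the groups $HF(a)$ cannot provide one. We also do not know whether, for a free action, $\tau$ can have finite order without being trivial. Theorem~\ref{thm:PD}(i) shows that the $H^\ast(W)$-modules $HF(a)$ and their continuation maps would not detect such a twist.

\begin{thebibliography}{99}
\bibitem{Ab} M. Abouzaid, \emph{Symplectic cohomology and Viterbo's theorem}, in: Free loop spaces in geometry and topology, Eur. Math. Soc., 2015.
\bibitem{Bi} P. Biran, \emph{Lagrangian barriers and symplectic embeddings}, Geom. Funct. Anal. 11 (2001).
\bibitem{BiC} P. Biran, K. Cieliebak, \emph{Symplectic topology on subcritical manifolds}, Comment. Math. Helv. 76 (2001).
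\bibitem{BJ} P. Biran, Y. Jerby, \emph{The symplectic topology of projective manifolds with small dual}, Int. Math. Res. Not. (2013).
\bibitem{BEE} F. Bourgeois, T. Ekholm, Y. Eliashberg, \emph{Effect of Legendrian surgery}, Geom. Topol. 16 (2012).
\bibitem{BO} F. Bourgeois, A. Oancea, \emph{The Gysin exact sequence for $S^1$-equivariant symplectic homology}, J. Topol. Anal. 5 (2013).
\bibitem{BC} J. Bowden, D. Crowley, \emph{Contact open books with flexible pages}, arXiv:2106.06253.
\bibitem{CHK} D. Cant, J. Hedicke, E. Kilgore, \emph{Extensible positive loops and vanishing of symplectic cohomology}, arXiv:2311.18267.
\bibitem{Ch} G. Chen, \emph{On aspherical symplectic fillings with finite capacities of the prequantization bundles}, arXiv:2404.01105.
\bibitem{CDK} R. Chiang, F. Ding, O. van Koert, \emph{Open books for Boothby--Wang bundles, fibered Dehn twists and the mean Euler characteristic}, arXiv:1211.0201.
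\bibitem{Ci} K. Cieliebak, \emph{Handle attaching in symplectic homology and the chord conjecture}, J. Eur. Math. Soc. 4 (2002).
\bibitem{CFO} K. Cieliebak, U. Frauenfelder, A. Oancea, \emph{Rabinowitz Floer homology and symplectic homology}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010).
\bibitem{CO} K. Cieliebak, A. Oancea, \emph{Symplectic homology and the Eilenberg--Steenrod axioms}, Algebr. Geom. Topol. 18 (2018).
\bibitem{CGG} E. \c{C}ineli, V. Ginzburg, B. G\"urel, \emph{Closed orbits of dynamically convex Reeb flows: towards the HZ- and multiplicity conjectures}, arXiv:2410.13093.
\bibitem{DL} L. Diogo, S. Lisi, \emph{Symplectic homology of complements of smooth divisors}, J. Topol. 12 (2019).
\bibitem{Du} E. Dupont, \emph{A symplectic isotopy of a Dehn twist on $\CP^n\times\CP^{n+1}$}, arXiv:0802.0306.
\bibitem{GP} S. Ganatra, D. Pomerleano, \emph{A log PSS morphism with applications to Lagrangian embeddings}, J. Topol. 14 (2021).
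\bibitem{GS} E. Gathercole, B. Simeonov, \emph{On the symplectic cohomology of orbifold divisor complements}, arXiv:2611.14449.
\bibitem{GSZ} H. Geiges, K. Sporbeck, K. Zehmisch, \emph{Subcritical polarisations of symplectic manifolds have degree one}, arXiv:2101.02068.
\bibitem{Gi} E. Giroux, \emph{Remarks on Donaldson's symplectic submanifolds}, Pure Appl. Math. Q. 13 (2017).
\bibitem{Go} R. Gompf, \emph{Symplectic structures from Lefschetz pencils in high dimensions}, arXiv:math/0409370.
\bibitem{Gr} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985).
\bibitem{Ho} K. Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. 4 (2000).
\bibitem{KO} M. Kwon, T. Oba, \emph{On dynamically convex contact manifolds and filtered symplectic homology}, arXiv:2303.17405.
\bibitem{KvK} M. Kwon, O. van Koert, \emph{Brieskorn manifolds in contact topology}, Bull. Lond. Math. Soc. 48 (2016).
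\bibitem{MS} D. McDuff, D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.
\bibitem{Ri1} A. Ritter, \emph{Topological quantum field theory structure on symplectic cohomology}, J. Topol. 6 (2013).
\bibitem{Ri2} A. Ritter, \emph{Floer theory for negative line bundles via Gromov--Witten invariants}, Adv. Math. 262 (2014).
\bibitem{Se1} P. Seidel, \emph{On the group of symplectic automorphisms of $\CP^m\times\CP^n$}, in: Northern California Symplectic Geometry Seminar, Amer. Math. Soc., 1999.
\bibitem{Se2} P. Seidel, \emph{The equivariant pair-of-pants product in fixed point Floer cohomology}, Geom. Funct. Anal. 25 (2015).
\bibitem{SZ} E. Shelukhin, J. Zhao, \emph{The $\Z/p\Z$-equivariant product-isomorphism in fixed point Floer cohomology}, J. Symplectic Geom. 19 (2021).
\bibitem{To} B. C. Torricelli, \emph{Model projective twists and generalised lantern relations}, arXiv:2008.02758.
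\bibitem{Ue} P. Uebele, \emph{Periodic Reeb flows and products in symplectic homology}, J. Symplectic Geom. 17 (2019).
\bibitem{U} I. Uljarevi\'c, \emph{Floer homology of automorphisms of Liouville domains}, arXiv:1404.2128.
\bibitem{Vi} C. Viterbo, \emph{Functors and computations in Floer homology with applications, I}, Geom. Funct. Anal. 9 (1999).
\bibitem{Z} Z. Zhou, \emph{Algebraic planar torsion in contact manifolds}, arXiv:2603.06031.
\end{thebibliography}
\end{document}
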